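# A direct proof that non-stationary stable foliations are smooth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Luna proved that a sequence of diffeomorphisms of the two-torus with a common cone condition has a $C^1$ stable foliation if the maps are uniformly $C^2$, and a $C^{1+\text{Hölder}}$ one if they are uniformly $C^3$. We give a short proof. We write the stable direction field as the kernel of a limit of explicit rational functions of the derivatives of the compositions. One application of the product rule shows that the convergence is exponentially fast in $C^1$. No graph transform, section theorem, fiber contraction principle or stable manifold theorem is used. The proof covers stable codimension one in every dimension. It also shows that uniform $C^2$ bounds already give $C^{1+\text{Hölder}}$ foliation charts.

## 1. Statement and background

Give $\mathbb T^d=\mathbb R^d/\mathbb Z^d$, $d\ge2$, its flat metric. Let $\mathbb R^d=H_x\oplus V_x$ be a splitting that depends continuously on $x\in\mathbb T^d$, with $\dim H_x=1$. Fix $0<\mu<1<\eta$. With $h\in H_x$ and $v\in V_x$, put
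$$K^u(x)=\{h+v:|v|\le\mu|h|\},\qquad K^s(x)=\{h+v:|h|\le\mu|v|\}.$$
Diffeomorphisms $f_1,f_2,\dots$ of $\mathbb T^d$ satisfy the *common cone condition* if, for all $n$ and $x$:

- $D_xf_n$ maps $K^u(x)$ into $K^u(f_nx)$ and expands its vectors by a factor of at least $\eta$;
- $D_x(f_n^{-1})$ maps $K^s(x)$ into $K^s(f_n^{-1}x)$ and expands its vectors by a factor of at least $\eta$.

Write $F_n=f_n\circ\dots\circ f_1$ and $F_0=\mathrm{id}$. The stable set and the stable space of $x$ are
$$W^s(x)=\{y:\operatorname{dist}(F_nx,F_ny)\to0\},\qquad E(x)=\bigcap_{n\ge0}(D_xF_n)^{-1}K^s(F_nx).$$
We call a foliation $C^r$ if it has an atlas of $C^r$ foliation charts.

**Theorem.** *Let $f_1,f_2,\dots$ be $C^2$ diffeomorphisms of $\mathbb T^d$ that satisfy the common cone condition, with $\|Df_n\|,\|D^2f_n\|\le M$ for all $n$.*

*(a) $E$ is a $C^1$ field of hyperplanes. The sets $W^s(x)$ are the leaves of a $C^1$ foliation tangent to $E$.*

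*(b) If the $f_n$ are $C^3$ and also $\|D^3f_n\|\le M$, then both $E$ and the foliation are $C^{1+\beta}$ for some $\beta\in(0,1)$.*

*(c) Even without the extra hypothesis in (b), the foliation is $C^{1+\beta}$, with $\beta=\log\eta/\log(\eta M)$.*

### Previous work

For a single Anosov map, (a) and (b) are classical results of Hirsch–Pugh [HP] and Hirsch–Pugh–Shub [HPS]. For sequences they are due to Luna [L]. The case $d=2$ is his main result (Theorems 1 and 2 there), and he sketches the codimension-one case in an addendum. He also assumes strict invariance of the cones and bounds on the inverse maps, which we do not need.

Luna's proof, the only one I know for sequences, adapts the classical one. It lifts the maps to the projective bundle and proves a non-stationary $C^r$ section theorem. This takes four stages: a graph transform, an invariant class of Lipschitz sections, a second transform acting on candidate derivatives, and an invariant Hölder class. Convergence of the second transform rests on a non-stationary fiber contraction theorem, proved in a separate paper of Luna and Yang [LY]. Stable manifold theory is quoted to identify the leaves with the stable sets.

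### What is new

The main contribution is the proof. Let $e$ be a constant vector that lies in the unstable cones over a small ball. We show that the 1-forms
$$\xi_n(z)=\frac{\langle DF_n\,z,\;DF_n\,e\rangle}{|DF_n\,e|^2}\tag{1}$$
converge exponentially fast in $C^1$ to a form with kernel $E$. This one computation (§3) replaces the section theorem and the fiber contraction theorem. The Hölder statements follow from the rate of convergence.

Beyond calculus and compactness, we quote only the local integration theorem for $C^1$ differential equations, stated in §5. In particular, we prove that the leaves are the stable sets.

Part (c) removes the $C^3$ hypothesis from the foliation statement of [L]. For a single map, results of this type are known even for $C^{1+\alpha}$ maps [PR]. We do not treat that weaker regularity, and we do not optimize $\beta$.

Approximating the stable direction by explicit finite-time directions is an established idea. Benedicks–Carleson [BC], Holland–Luzzatto [HL] and Luzzatto–Veconi–War [LVW] use the most contracted direction of $DF_n$ on a surface. In [HL], for example, one estimates the angle between consecutive such directions and the derivative of that angle. The forms (1) involve no singular vectors or angles, can be differentiated directly, and work in every dimension.

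## 2. Linear algebra along one orbit

Put $\lambda=1/\eta$, and note that $M\ge\eta>1$. Constants in $O(\cdot)$ never depend on $n$, $k$ or the base point.

The two cones are closed, vary continuously, and meet only in $0$. By compactness there is $C\ge1$ such that
$$|a|+|s|\le C|a+s|\qquad\text{for all }x,\ a\in K^u(x),\ s\in K^s(x).\tag{2}$$
By uniform continuity there is $r\in(0,\frac14)$ such that $H_p\subset K^u(x)$ and $V_p\subset K^s(x)$ whenever $\operatorname{dist}(x,p)\le r$.

Fix $p\in\mathbb T^d$ and a unit vector $e\in H_p$. Let $U$ be the ball of radius $r$ about $p$. For $x\in U$ and $0\le k\le n$, write
$$x_n=F_nx,\qquad A_n=D_xF_n,\qquad A_{n,k}=A_nA_k^{-1},$$
$$a_n=A_ne,\qquad u_n=|a_n|,\qquad b_n=a_n/u_n^2.$$
Thus (1) reads $\xi_n(z)=\langle A_nz,b_n\rangle$. The cone condition gives $a_n\in K^u(x_n)$ and
$$u_k\le\lambda^{n-k}u_n,\qquad |A_{n,k}s|\le\lambda^{n-k}|s|\quad\text{for }s\in A_kE(x).\tag{3}$$
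In particular $u_n\ge1$ and $\sum_{k\le n}u_k=O(u_n)$.

**The set $E(x)$ is a hyperplane.** The hyperplanes $P$ with $A_nP\subset K^s(x_n)$ form a compact set, which contains $A_n^{-1}V_{x_n}$ and decreases with $n$. So some hyperplane $P$ lies in $E(x)$. By (3), $e\notin P$, and $|A_n(te+s)|\to\infty$ whenever $t\ne0$ and $s\in P$. Vectors of $E(x)$ are contracted, so $E(x)=P$.

**The basic decomposition.** Every $z\in\mathbb R^d$ can therefore be written uniquely as
$$z=\theta_k(z)\,a_k+s,\qquad s\in A_kE(x),$$
where $\theta_k$ is a linear functional. By (2), $|\theta_k(z)|u_k+|s|\le C|z|$. Applying $A_{n,k}$ and using (3) gives
$$A_{n,k}z=\theta_k(z)\,a_n+O(\lambda^{n-k}|z|).$$
Consequently
$$\|\theta_k\|=O(1/u_k),\qquad \|A_{n,k}\|=O(u_n/u_k),\tag{4}$$
$$\langle A_{n,k}z,b_n\rangle=\theta_k(z)+O\big(\lambda^{n-k}|z|/u_n\big).\tag{5}$$
Taking $k=0$ in (5), we see that the $C^1$ forms $\xi_n$ converge uniformly on $U$ to $\xi:=\theta_0$. This form satisfies $\ker\xi=E$ and $\xi(e)=1$.

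## 3. The main computation

Write $\partial_h$ for the derivative with respect to $x$ in the direction $h$, and put
$$Q_k(h,v)=D^2_{x_{k-1}}f_k\,(A_{k-1}h,\;A_{k-1}v).$$

**Proposition.** *The form $\xi$ is $C^1$ on $U$, and $\|D\xi_n-D\xi\|=O(\lambda^n)$. For $h\in\mathbb R^d$ and $v\in E(x)$,*
$$(\partial_h\xi)(v)=\sum_{k=1}^\infty\theta_k\big(Q_k(h,v)\big).\tag{6}$$

*Proof.* Fix $x\in U$, a unit vector $h$, and a unit vector $v\in E(x)$. These vectors are held constant when we differentiate. The product rule for $A_n=D_{x_{n-1}}f_n\cdots D_{x_0}f_1$ gives
$$\partial_hA_n=\sum_{k=1}^nA_{n,k}\,Q_k(h,\cdot).$$
By (4), $|A_{k-1}h|=O(u_k)$. Together with (3), this gives
$$|Q_k(h,e)|=O(u_k^2),\qquad |Q_k(h,v)|=O(\lambda^ku_k).$$

First evaluate $\partial_hA_n$ on $e$. By (4),
$$|\partial_ha_n|=O\Big(\sum_{k\le n}u_nu_k\Big)=O(u_n^2).\tag{7}$$
The derivative of the inversion $a\mapsto a/|a|^2$ has norm $1/|a|^2$, so $|\partial_hb_n|=O(1)$.

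Next evaluate $\partial_hA_n$ on $v$. By (4), the $k$-th term of the series in (6) is $O(\lambda^k)$. Call the sum of that series $S$. By (5),
$$\big\langle(\partial_hA_n)v,b_n\big\rangle=\sum_{k=1}^n\Big[\theta_k\big(Q_k(h,v)\big)+O(\lambda^nu_k/u_n)\Big]=S+O(\lambda^n).\tag{8}$$
Since $|A_nv|\le\lambda^n$, we obtain
$$(\partial_h\xi_n)(v)=\big\langle(\partial_hA_n)v,b_n\big\rangle+\langle A_nv,\partial_hb_n\rangle=S+O(\lambda^n).$$
Also $(\partial_h\xi_n)(e)=0$, because $\xi_n(e)\equiv1$.

So for $m\ge n$, the covector $\partial_h\xi_m-\partial_h\xi_n$ vanishes on $e$ and is $O(\lambda^n)$ on unit vectors of $E(x)$. By (2), its norm is $O(\lambda^n)$. Hence $D\xi_n$ converges uniformly on $U$ at this rate, and all the claims follow. ∎

Since $p$ was arbitrary, **$E$ is a $C^1$ field.**

## 4. Hölder continuity of the derivative

We use a standard fact from approximation theory.

**Lemma.** *Let $\phi_n$ $(n\ge0)$ and $\phi$ be vector-valued functions on a set of diameter at most $1$. Suppose that $\sup|\phi_n-\phi|=O(\lambda^n)$ and $\operatorname{Lip}\phi_n=O(R^n)$, where $R>1$. Then $\phi$ is Hölder with exponent $\beta=\log\eta/\log(\eta R)$.*

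*Proof.* Given $x\ne y$, choose $n\ge0$ with $(\lambda/R)^{n+1}<|x-y|\le(\lambda/R)^n$. Since $(\lambda/R)^\beta=\lambda$,
$$|\phi(x)-\phi(y)|=O(\lambda^n+R^n|x-y|)=O(\lambda^n)=O(|x-y|^\beta).\qquad∎$$

Assume the hypothesis of (b). For $j\le3$, the chain rule expresses $D^j(f_n\circ F_{n-1})$ as a sum of at most five terms. By induction on $n$,
$$\|D^jF_n\|\le(5M)^{jn}\qquad(j=1,2,3).$$
The inversion and its first two derivatives are bounded on $\{|a|\ge1\}$. Differentiating (1) twice therefore gives $\|D^2\xi_n\|=O((5M)^{5n})$. By the Proposition, the Lemma applies to $\phi_n=D\xi_n$ on $U$. So **under the hypothesis of (b), $E$ is $C^{1+\beta}$.**

## 5. From the field to the foliation

### Charts

Write points of $U$ as $p+w+te$, with $w\in V_p$ and $t\in\mathbb R$. We use the following classical theorem [Ha, Chapters V and VI].

> Let $\xi$ be a $C^1$ form near $p$ with $\xi(e)\equiv1$, such that $d\xi$ vanishes on $\ker\xi$. Then there is a $C^1$ function $g(w,\tau)$, defined near $(0,0)$, such that $g(0,\tau)=\tau$ and each graph $t=g(w,\tau)$ is tangent to $\ker\xi$.

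For $d=2$ the condition on $d\xi$ is automatic, and this is the $C^1$ dependence of solutions of a scalar ODE on the initial value. For $d>2$ it is the Frobenius theorem. The condition holds in our case because (6) is symmetric in $h,v\in E(x)$.

Put $\Phi(w,\tau)=p+w+g(w,\tau)e$ on a small closed box about $(0,0)$. Tangency means
$$\partial_wg=-\xi_{\Phi(w,\tau)}\big|_{V_p}.\tag{9}$$
Thus $t(\sigma)=g(\sigma w,\tau)$ solves $t'=-\xi_{p+\sigma w+te}(w)$ with $t(0)=\tau$. The variational equation gives
$$\partial_\tau g(w,\tau)=\exp\Big(-\int_0^1(\partial_e\xi)_{\Phi(\sigma w,\tau)}(w)\,d\sigma\Big)>0.\tag{10}$$
So the maps $\Phi$ are $C^1$ charts of a foliation tangent to $E$. If $\xi$ is $C^{1+\beta}$, then (9) and (10) show that these charts are $C^{1+\beta}$.

### The leaves are the stable sets

By (3), $F_n$ multiplies the length of a path tangent to $E$ by at most $\lambda^n$. So the leaf through $x$ lies in $W^s(x)$.

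For the converse we need two observations, valid for any choice of the centre $p$. At points within distance $r$ of $p$, and for $w\in V_p$, inequality (2) gives
$$|w+te|\le C|t|\ \text{ if }w+te\in K^u,\qquad |w+te|\le C|w|\ \text{ if }w+te\in K^s.$$
It also gives $|w|+|t|\le C|w+te|$ for all such $w$ and all $t$.

1. *A regular $C^1$ curve tangent to $K^u$, of length $\ell\le r$, has endpoints at distance at least $\ell/C^2$.* Take $p$ to be its initial point. The coordinate $t$ has nonzero derivative along the curve, so it is monotone and changes by at least $\ell/C$.

2. *Let $E'\subset K^s$ be a $C^1$ hyperplane field, and let $\operatorname{dist}(q,p)\le\delta<r/(1+C^2)$. Then a path tangent to $E'$, of length at most $C^2\delta$, joins $q$ within $U$ to a point $q'=p+te$.* Move the $w$-coordinate of $q$ linearly to $0$ in unit time, and solve the ODE for $t$ that keeps the path tangent to $E'$. The speed is at most $C^2\delta$, so the solution stays in a compact subset of $U$ and exists up to time $1$.

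Now let $y\in W^s(x)$. Choose $\delta>0$ with $(1+C^2)\delta<r/(MC^2)$. Choose $m$ such that $\operatorname{dist}(F_nx,F_ny)\le\delta$ for all $n\ge m$. Apply observation 2 with $p=F_mx$, $q=F_my$ and $E'=DF_m(E)$. The maps $f_{m+1},f_{m+2},\dots$ successively shorten the resulting path, by (3). Hence the orbits of $p$ and $q'$ under these maps stay within $(1+C^2)\delta$ of each other.

Suppose $q'\ne p$. The segment from $p$ to $q'$ is tangent to $K^u$ and shorter than $r/M$. Its successive images are tangent to $K^u$. Their lengths tend to infinity and grow by a factor of at most $M$ at each step, so one image has length in $[r/M,r]$. By observation 1, its endpoints are at least $r/(MC^2)$ apart. This contradicts the choice of $\delta$.

So $q'=p$. Pulling the path back by $F_m$ gives a path from $y$ to $x$ tangent to $E$, and $y$ lies in the leaf through $x$. **This completes the proof of (a) and (b).** ∎

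## 6. Proof of (c)

This section is not needed for Luna's theorem. By (9), $\partial_wg$ is $C^1$, so it suffices to show that $\log\partial_\tau g$ is $\beta$-Hölder.

Symmetry of $D^2F_n$ gives $\partial_va_n=(\partial_eA_n)v$. For $v\in E(x)$, equations (8) and (6) then yield
$$\partial_v\log u_n=\langle\partial_va_n,b_n\rangle=(\partial_e\xi)(v)+O(\lambda^n|v|).$$
Since $(\partial_e\xi)(e)=0$, we may replace the argument $w$ of $\partial_e\xi$ in (10) by the velocity of the path $\sigma\mapsto\Phi(\sigma w,\tau)$. This velocity is bounded and lies in $E$. Integrating gives
$$\log\partial_\tau g(w,\tau)=\log u_n(\Phi(0,\tau))-\log u_n(\Phi(w,\tau))+O(\lambda^n).$$
(This is the non-stationary form of the classical formula for the Jacobian of a stable holonomy [AS].)

By (7), $|D\log u_n|=O(u_n)=O(M^n)$, and $\Phi$ is Lipschitz. The Lemma with $R=M$ now proves (c). ∎

**Remark.** Luna shows by an example that the bound on second derivatives cannot simply be dropped [L, §4]. It can, however, be relaxed. Suppose that $\|Df_k\|\le M$ and $\|D^2f_k\|\le M_k$, with $\sum_k\lambda^kM_k<\infty$. In §3 the bounds on $Q_k$ acquire a factor $M_k$, and the error $O(\lambda^n)$ becomes
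$$O\Big(\sum_{k\le n}\lambda^{2(n-k)}\lambda^kM_k+\sum_{k>n}\lambda^kM_k\Big).$$
This still tends to $0$. Section 5 uses no further bound on second derivatives, so (a) remains true under this weaker hypothesis.

## References

[AS] D. V. Anosov and Ya. G. Sinai, *Some smooth ergodic systems*, Russian Math. Surveys 22 (1967), no. 5, 103–167.

[BC] M. Benedicks and L. Carleson, *The dynamics of the Hénon map*, Ann. of Math. 133 (1991), 73–169.

[Ha] P. Hartman, *Ordinary Differential Equations*, Wiley, 1964.

[HL] M. Holland and S. Luzzatto, *Stable manifolds under very weak hyperbolicity conditions*, arXiv:math/0502236.

[HP] M. Hirsch and C. Pugh, *Stable manifolds and hyperbolic sets*, Proc. Sympos. Pure Math. XIV, Amer. Math. Soc., 1970, 133–163.

[HPS] M. Hirsch, C. Pugh and M. Shub, *Invariant Manifolds*, Lecture Notes in Math. 583, Springer, 1977.

[L] A. Luna, *Regularity of non-stationary stable foliations of toral Anosov maps*, arXiv:2410.07406.

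[LVW] S. Luzzatto, D. Veconi and K. War, *Finite time hyperbolic coordinates*, arXiv:2502.00291.

[LY] A. Luna and W. Yang, *Generalized fiber contraction mapping principle*, arXiv:2412.09767.

[PR] A. A. Pinto and D. A. Rand, *Smoothness of holonomies for codimension 1 hyperbolic dynamics*, Bull. London Math. Soc. 34 (2002), 341–352.
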